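\documentclass[12pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

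\title[Vertical refocusing and the Pauli problem]{Vertical Refocusing
and the Dynamical Pauli Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Pauli problem, Wright's conjecture, phase retrieval,
Schr\"odinger equation, oscillatory integral operators, localized
propagators}
\subjclass[2020]{35Q41, 35S30, 42B10, 81P18}

\begin{abstract}
We characterize the finite sets of times at which the position
densities of a Schr\"odinger evolution can determine the quantum state.
The Hamiltonian is $H_0+V(t,x)$, where $H_0$ is the free or the
isotropic harmonic Hamiltonian on $\rd$, and $V$ is bounded and
uniformly continuous in $x$. The answer depends only on the classical
flow of $H_0$. If this flow is vertically nonrefocusing between any two
of the times, then for every $V$ a dense set of wave functions is left
undetermined. If it refocuses between two of them, then for a suitable
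smooth and arbitrarily small $V$ those two densities determine every
state, pure or mixed. Hence the operator in Wright's conjecture can be
taken to be a Schr\"odinger propagator, in every dimension and with the
least possible number of measurements. We also show that, for all
Hamiltonians of Yajima type, two densities can be enough only at
refocusing times.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Dynamical phase retrieval} is the problem of recovering a solution
$u$ of a Schr\"odinger equation, up to a constant phase, from its
\emph{snapshots} $|u(t,\cdot)|^2$ at a given set of times. It grew out
of Pauli's question \cite{Pauli} whether $|f|$ and $|\widehat f|$
determine $f\in L^2(\R)$. They do not, and Wright conjectured that a
third measurement $|Uf|$, with $U$ unitary, can remove the ambiguity
\cite{Vogt}. The conjecture was recently proved by Liehr, Omer, Pineau
and Taylor \cite{LOPT}, who constructed a unitary operator on $L^2(\R)$
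for which $|f|$ and $|Uf|$ already determine $f$.

A unitary operator need not correspond to an experiment. Jaming and
Rathmair \cite{JR} ask for measurements that are both physically
meaningful and as few as possible, and the natural candidates are the
snapshots of an evolution; see also \cite{JM}. For the free equation and
the harmonic oscillator on the line, the snapshots at all times
determine the solution \cite{Jaming14}. Three never do \cite{CHST}, nor
do finitely many under an arithmetic condition \cite{AJ}, and Fang and
Hou \cite{FH} have now excluded every finite set. In the presence of a
potential, Pineau, Ramos and Taylor \cite{PRT} proved that an interval
of times is enough when $d=1$. They also showed that for $d\geq2$ the
free evolution is not determined even by all of its snapshots. These
results leave open whether finitely many snapshots can be enough when a
potential is present, how many are needed, and at which times they must
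be taken. We answer these questions for bounded perturbations, uniformly
continuous in space, of the free and of the isotropic harmonic
Hamiltonian.

Our starting point is a result on a different problem. In their study of
Amrein--Berthier inequalities, D'Ancona, Fiorletta and Nicola \cite{DFN}
showed that the localized propagator $\one_EU(t,s)\one_F$ is compact
whenever the classical flow satisfies a \emph{vertical nonrefocusing
condition}: large momenta issued from a bounded region do not come back
to a vertical direction of phase space. For a linear flow, under which
the position at time $t$ is $A_ty+B_t\eta$, the condition reads
$\det B_{t-s}\neq0$. Compactness means that a rapid oscillation added at
one time has left every bounded region at the other. This property
yields an uncertainty principle in \cite{DFN}, and we show that it is
also the obstruction to phase retrieval.

For two times the link is direct. An eigenvector of the compact
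localized operator produces two states with the same snapshots, for
every Hamiltonian covered by \cite{DFN} (Theorem \ref{the:two}). For
more times we repair the discrepancy between two solutions at one time
by adding rapid oscillations, which do not interfere with the solutions
at the other times. Corrections by an oscillating sign, summed in an
iteration, are used in \cite{FH} for $V=0$ and are reminiscent of Nash's
scheme \cite{Nash}. With a potential there is a new difficulty. The
modulus of the kernel of the propagator is no longer constant, so the
error created at the other times is in general comparable to the error
removed. We prove that the modulus is constant \emph{in the mean}, and
we construct weights for which the iteration contracts. The outcome is
Theorem \ref{the:nonuniq}: at pairwise nonrefocusing times no finite
number of snapshots is enough, whatever the potential.

At a refocusing time the picture is reversed. If $B_T=0$, the
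unperturbed snapshots at $0$ and $T$ carry the same information, so that
their difference, in the perturbed problem, is due to the potential
alone. We use a sequence of weak periodic pulses whose period varies
with time. For the harmonic oscillator they are
\begin{equation}\label{eq:intro}
  V(t,x)=\sum_{n\geq1}\varepsilon_n\theta_n(t)
  \cos\Big(\frac{b_n\cdot x}{\sin t}\Big).
\end{equation}
Each pulse writes one value of the characteristic function of the state
on one high Fourier coefficient of the final density, and the stronger
pulses leave this coefficient exactly unchanged. In physical language
this is a weak measurement \cite{AAV} whose pointer is a modular
variable \cite{APP}. Theorem \ref{the:uniq} shows that the snapshots at
$0$ and $T$ then determine every density operator. Compared with the
statement in \cite{LOPT}, the unitary operator is now the propagator of
a smooth Hamiltonian, the dimension is arbitrary, and mixed states are
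included.

The two halves combine into a criterion, Theorem \ref{the:main}. For the
harmonic oscillator it says that a finite set of times determines the
state for some potential if and only if two of the times differ by a
multiple of $\pi$, and that these two are then sufficient. The criterion
holds for every quadratic $H_0$ in dimension one, and for the planar
oscillator in a constant magnetic field. For anisotropic Hamiltonians
both halves remain valid, but we do not decide the case of partial
refocusing, where $B_T$ is singular and nonzero.

Section \ref{sec:tools} collects the phase space material that we need.
Section \ref{sec:abstract} contains the abstract nonuniqueness results,
and Section \ref{sec:prop} applies them to Schr\"odinger propagators.
The reconstruction from two snapshots and the criterion are stated and
proved in Section \ref{sec:main}.

\section{Phase space preliminaries}\label{sec:tools}

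\subsection{Notation}
The inner product and norm of $L^2=L^2(\rd)$ are written
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\|\cdot\|_1$ is the
norm of $L^1$. We put $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.
Cubes have sides parallel to the axes. We often use the inequality
\begin{equation}\label{eq:L1}
  \big\||f|^2-|g|^2\big\|_1\leq\|f-g\|\,(\|f\|+\|g\|).
\end{equation}

Let $(U_j)$ be a family of unitary operators on $L^2$. Two linearly
independent functions $f,g$ are \emph{Pauli partners} for the family if
$|U_jf|=|U_jg|$ a.e.\ for all $j$. The family \emph{determines pure
states} if there are no such partners. A \emph{state} is a positive
operator $\rho$ of trace one, and the family \emph{determines all
states} if the measures $E\mapsto\tr(\rho\,U_j^*\one_EU_j)$ determine
$\rho$. The second property implies the first.

\subsection{Weyl operators}(\cite{Folland,Werner})
For $p,q\in\rd$ let
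\[
  W(p,q)f(x)=e^{ip\cdot(x+q/2)}f(x+q).
\]
We write $\pi(z)=W(\eta,-y)$ for the phase space shift by $z=(y,\eta)$,
and $E_\lambda=W(-\lambda,0)$ for multiplication by
$e^{-i\lambda\cdot x}$. A direct computation gives
\begin{equation}\label{eq:comm}
  [W(p,q),E_\lambda]=-2i\sin(\lambda\cdot q/2)\,W(p-\lambda,q).
\end{equation}
The \emph{characteristic function} $\widehat\rho(p,q)=\tr(\rho W(p,q))$
of a trace class operator is continuous, tends to zero at infinity, and
determines $\rho$.

\subsection{Oscillatory integral operators}(\cite{Cordes,Folland})
Let $S^0_{0,0}$ be the space of smooth functions on $\rdd$ which are
bounded with all their derivatives. For $b\in S^0_{0,0}$, the
Calder\'on--Vaillancourt theorem bounds the $L^2$ norm of the
pseudodifferential operator $b(x,D)$ by finitely many seminorms of $b$.
By the theorem of Cordes, a bounded operator $\Omega$ has this form if
and only if the map
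\[
  z\longmapsto\Omega_z:=\pi(z)^*\Omega\pi(z)
\]
is $C^\infty$ in the operator norm. We then call $\Omega$ \emph{smooth}.

A \emph{quadratic phase} is a function
$\Phi(x,y)=\frac12L_1x\cdot x-Lx\cdot y+\frac12L_2y\cdot y$, where the
matrices are real, $L_1,L_2$ are symmetric and $\det L\neq0$. For
$a\in S^0_{0,0}$ we put
\[
  I_af(x)=(2\pi)^{-d/2}|\det L|^{1/2}
  \int_{\rd}e^{i\Phi(x,y)}a(x,y)f(y)\,dy .
\]
The operator $I_1$ is unitary, and for $\lambda,v\in\rd$
\begin{equation}\label{eq:shift}
\begin{gathered}
  |I_1(e^{i\lambda\cdot y}f)|(x)=|I_1f|(x-L^{-1}\lambda),\\
  |I_1(f(\cdot-v))|=|I_1(e^{iL_2v\cdot y}f)|.
\end{gathered}
\end{equation}

\begin{proposition}\label{pro:oio}
The $L^2$ norm of $I_a$ is bounded by finitely many seminorms of $a$. If
$\Omega$ is smooth, then $I_1\Omega=I_a$ for some $a\in S^0_{0,0}$.
\end{proposition}

\begin{proof}
Let $\Theta$ be multiplication by $e^{iL_2y\cdot y/2}$. The Fourier
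transform of $b(x,D)^*f$ is
$\int e^{-iy\cdot\xi}\,\overline{b(y,\xi)}f(y)\,dy$, and hence
\[
  I_1\Theta^{-1}b(x,D)^*\Theta=I_a,\qquad a(x,y)=\overline{b(y,Lx)}.
\]
This proves the first claim. Conjugation by $\Theta$ acts on the shifts
$\pi(z)$ by a linear change of $z$. So $\Theta\Omega^*\Theta^{-1}$ is
smooth when $\Omega$ is, and the second claim follows from the theorem
of Cordes.
\end{proof}

\subsection{Quadratic Hamiltonians and their perturbations}
(\cite{Folland})
Throughout the paper
\[
  H_0=\tfrac12(i\nabla+M_1x)^2+\tfrac12M_2x\cdot x,
\]
with $M_1$ real and $M_2$ real symmetric. We denote by $\chi_t$ its
linear classical flow, and by
\[
  x_t(z)=A_ty+B_t\eta,\qquad z=(y,\eta),
\]
the position component of $\chi_tz$. The matrices are analytic in $t$,
with $A_t=I+O(t)$ and $B_t=tI+O(t^2)$. In particular the zeros of
$\det B_t$ are isolated. The group $S_t=e^{-itH_0}$ satisfies
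\begin{equation}\label{eq:egorov}
  S_t\pi(z)=\pi(\chi_tz)S_t,\qquad
  S_t^*W(p,0)S_t=W(A_t^\tp p,B_t^\tp p).
\end{equation}
If $\det B_t\neq0$, then $S_t$ is a unimodular multiple of $I_1$ for a
quadratic phase with $L=B_t^{-1}$.

Let $\cV$ be the class of real, bounded, continuous functions $V(t,x)$
which are uniformly continuous in $x$, uniformly with respect to $t$.
Let $\cV^\infty$ be the subclass for which every $\partial_x^\alpha V$
is continuous and bounded. The propagator $U(t,s)$ of $H_0+V$ is given
by $U(t,0)=S_t\Omega(t)$, where the unitary operators $\Omega(t)$ solve,
in the strong sense,
\begin{equation}\label{eq:inter}
  i\Omega'(t)=K(t)\Omega(t),\qquad\Omega(0)=I,\qquad
  K(t)=S_t^*V(t,\cdot)S_t .
\end{equation}

\subsection{Invariant means}(\cite{Greenleaf})
An \emph{invariant mean} on $\R^n$ is a positive, translation invariant
linear functional $\mean$ on the space of all bounded functions, with
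$\mean(1)=1$. Such functionals exist because $\R^n$ is abelian. We write
$\mean_\lambda$ to display the variable, and use three elementary facts.
\begin{itemize}
\item[(M1)] If $F$ tends to zero at infinity, then $\mean(F)=0$.
Consequently, if $F$ is real and $\mean(F)<c$, then $F(\lambda)<c$ for
some arbitrarily large $|\lambda|$.
\item[(M2)] If $F$ is bounded and uniformly continuous and $u\in L^1$,
then $\mean_\lambda\int F(x+\lambda)u(x)\,dx=\mean(F)\int u$.
\item[(M3)] Invariant means are preserved by invertible linear changes
of variable and by countable convex combinations. Applying two of them
in succession gives an invariant mean on the product space.
\end{itemize}
For (M1), note that a bounded set has infinitely many disjoint
translates. For (M2), approximate the integral by finite sums, uniformly
in $\lambda$.

\begin{definition}
A bounded function $F$ on $\R^n$ is \emph{negligible} if $\mean(|F|)=0$
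for every invariant mean $\mean$.
\end{definition}

Sums and uniform limits of negligible functions are negligible. By (M2),
a bounded, uniformly continuous function $F\geq0$ is negligible if its
averages over cubes of side $R$ tend to zero as $R\to\infty$, uniformly
in the position of the cube.

\section{Pauli partners for oscillatory integral operators}
\label{sec:abstract}

For two measurements, compactness alone produces partners. A reduction
of the Pauli problem to eigenvector problems is discussed in \cite{BI}.

\begin{proposition}\label{pro:two}
Let $U$ be unitary, and suppose that $\one_EU\one_F$ is compact for two
sets $E,F$ of positive measure. Then $(I,U)$ does not determine pure
states.
\end{proposition}

\begin{proof}
Put $P=\one_F$ and $P'=U^*\one_EU$, so that $PP'P$ is compact. We look
for orthonormal vectors $e,e'$ whose span is invariant under $P$ and
$P'$, and on which both act as real matrices of rank one.

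If $PP'P$ has an eigenvalue $\mu\in(0,1)$, take a unit eigenvector $e$
and define $e'$ by $P'e=\mu e+\sqrt{\mu(1-\mu)}\,e'$. Then $Pe=e$,
$Pe'=0$ and $\|e'\|=1$. The identity $P'P'e=P'e$ shows that $P'e'$ is a
real multiple of $P'e$, as required. If there is no such eigenvalue,
$P'P$ has finite rank. Since $P$ and $P'$ have infinite rank, we can
then choose $e\in\operatorname{Ran}P\cap\ker P'$ and
$e'\in\operatorname{Ran}P'\cap\ker P$.

Let $f=e+ie'$ and $g=e-ie'$. For each $\Pi\in\{P,I-P,P',I-P'\}$, the
vectors $\Pi f$ and $\Pi g$ are multiples of one vector, with complex
conjugate coefficients. Thus $|f|=|g|$ on $F$ and on its complement, and
$|Uf|=|Ug|$ on $E$ and on its complement.
\end{proof}

To treat more than two measurements we need some information on the size
of the kernel.

\begin{definition}\label{def:flat}
A unitary operator is \emph{flat} if, for some fixed quadratic phase, it
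is a limit in the operator norm of operators $I_a$ with $a\in S^0_{0,0}$
and $|a|-1$ negligible on $\rdd$.
\end{definition}

Our corrections are built from the square wave
$\sigma(s)=\operatorname{sgn}\sin s=\sum_{n\neq0}c_ne^{ins}$, for which
$\sum|c_n|^2=1$. Given a cube $Q$ and $\lambda\in\rd\setminus\{0\}$, let
\[
  \psi_{Q,\lambda}(y)=\sigma(\lambda\cdot y)\one_Q(y).
\]
The value at $\lambda=0$ plays no role. We fix an invariant mean $\mean$
on $\rd$.

\begin{lemma}\label{lem:far}
As $|\lambda|\to\infty$, we have $\psi_{Q,\lambda}\to0$ weakly in $L^2$
and
\begin{equation}\label{eq:far}
  \Big\||I_1\psi_{Q,\lambda}|^2-\sum_{n\neq0}|c_n|^2
  |I_1\one_Q|^2(\cdot-nL^{-1}\lambda)\Big\|_1\to0 .
\end{equation}
If $U$ is flat and $f\in L^2$, then also
\begin{equation}\label{eq:escape}
  \int|f|\,|U\psi_{Q,\lambda}|\,dx\to0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\beta$ is bounded and periodic, $\beta(\lambda\cdot y)$ converges
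weak-$*$ to the average of $\beta$ as $|\lambda|\to\infty$. This gives
the first claim. It also shows that replacing $\sigma$ by its $N$-th
Fourier sum changes $\psi_{Q,\lambda}$ by a function whose squared norm
tends to $|Q|\sum_{|n|>N}|c_n|^2$. By \eqref{eq:shift}, the terms of the
Fourier sum are mapped by $I_1$ to functions of modulus
$|c_n||I_1\one_Q|(\cdot-nL^{-1}\lambda)$. The product of two different
ones tends to zero in $L^1$. Using \eqref{eq:L1} and letting
$N\to\infty$ we obtain \eqref{eq:far}.

For compact $E$, the operator $\one_EU\one_Q$ is a norm limit of
Hilbert--Schmidt operators, hence compact. So
$\|\one_EU\psi_{Q,\lambda}\|\to0$. Choosing $E$ so that $f$ has small
norm outside $E$, we get \eqref{eq:escape}.
\end{proof}

The next lemma compares the images of the same wave placed on two small
cubes. They differ, but the difference is controlled by a negligible
function of the positions of the cubes.

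\begin{lemma}\label{lem:key}
Let $U$ be flat and $0<\gamma<1$. There exist a negligible Lipschitz
function $\omega:\rd\to[0,2]$ and a constant $C$ with the following
property. If $Q$ is a cube with center $y$ and side $h\leq1$, if
$v\in\rd$, and if $F\geq0$ is negligible and uniformly continuous, then
\begin{multline*}
  \mean_\lambda\int(1+F)\,
  \big||U\psi_{Q,\lambda}|^2-|U\psi_{Q+v,\lambda}|^2\big|\,dx\\
  \leq h^d\Big[\omega(y)+\omega(y+v)
  +(1+\|F\|_\infty)\big(\gamma+C(1+|v|)h\big)\Big].
\end{multline*}
\end{lemma}

\begin{proof}
Choose $a$ as in Definition \ref{def:flat} with
$\|U-I_a\|\leq\gamma/6$. Write $\psi=\psi_{Q,\lambda}$, so that
$\|\psi\|^2=h^d$. By Taylor's formula,
\[
  a(x,y')-a(x,y)=\sum_{l=1}^d(y'_l-y_l)\,a_l(x,y'),
\]
with $a_l$ bounded in $S^0_{0,0}$ uniformly in $y$. Proposition
\ref{pro:oio} then gives
$\|I_a\psi-a(\cdot,y)I_1\psi\|\leq Ch\|\psi\|$. Hence, by \eqref{eq:L1},
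\begin{equation}\label{eq:freeze}
  \big\||U\psi|^2-|a(\cdot,y)|^2|I_1\psi|^2\big\|_1\leq\kappa h^d,
  \qquad\kappa:=\gamma/2+Ch .
\end{equation}

By (M3), $\widetilde\mean(G)=\sum_{n\neq0}|c_n|^2\,\mean_\lambda
G(nL^{-1}\lambda)$ is an invariant mean. By \eqref{eq:far}, (M1) and
(M2), every bounded, uniformly continuous function $G$ satisfies
\begin{equation}\label{eq:meanG}
  \mean_\lambda\int G\,|I_1\psi|^2\,dx=h^d\,\widetilde\mean(G).
\end{equation}
We define
\[
  \omega(y)=\min\Big\{2,\
  \widetilde\mean\big(\big||a(\cdot,y)|^2-1\big|\big)\Big\}.
\]
This function is Lipschitz because $|a|^2$ is. It is negligible by (M3),
because $|a|^2-1$ is negligible on $\rdd$. From \eqref{eq:freeze} and
\eqref{eq:meanG} we deduce
\begin{equation}\label{eq:a}
\begin{gathered}
  \mean_\lambda\big\||U\psi|^2-|I_1\psi|^2\big\|_1
  \leq h^d(\omega(y)+\kappa),\\
  \mean_\lambda\int F|U\psi|^2\,dx\leq h^d\kappa\|F\|_\infty .
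\end{gathered}
\end{equation}
The truncation at $2$ is allowed in the first bound, since the $L^1$
norm there never exceeds $2h^d$. In the second we used
$\widetilde\mean(F)=0$. The same bounds hold for $Q+v$, with $y+v$ in
place of $y$.

Finally, \eqref{eq:shift} shows that $|I_1\one_{Q+v}|=|I_1\phi|$, where
$\phi(y')=e^{iL_2v\cdot(y'-y)}\one_Q(y')$, and we have
$\|\phi-\one_Q\|\leq C|v|h\,h^{d/2}$. By \eqref{eq:L1}, \eqref{eq:far}
and (M1),
\begin{equation}\label{eq:b}
  \mean_\lambda\big\||I_1\psi_{Q,\lambda}|^2
  -|I_1\psi_{Q+v,\lambda}|^2\big\|_1\leq C|v|h^{d+1}.
\end{equation}
The lemma follows by adding \eqref{eq:a}, for both cubes, and
\eqref{eq:b}.
\end{proof}

Now let $U_1,\dots,U_k$ be unitary operators such that $U_jU_i^*$ is
flat whenever $i\neq j$. Let $\omega_{ji}$ be the function given by
Lemma \ref{lem:key} for $U_jU_i^*$ and $\gamma=1/(32k^2)$. We introduce
the weights and norms
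\[
  w_i=1+4\sum_{j\neq i}\omega_{ji},\qquad
  \|u\|_{(i)}=\int w_i|u|\,dx .
\]
Then $1\leq w_i\leq8k$, and $w_i-1$ is Lipschitz and negligible. For
$\ff=(f,g)$ in $\cH=L^2\times L^2$ we put
\[
  e_j(\ff)=|U_jf|^2-|U_jg|^2,\qquad
  \cE(\ff)=\sum_{j=1}^k\|e_j(\ff)\|_{(j)} .
\]
A function is \emph{elementary} if it has the form
$\tau(\one_Q-\one_{Q+v})$, where $\tau>0$ and the cubes $Q$, $Q+v$ are
disjoint.

\begin{lemma}\label{lem:move}
Let $\ff\in\cH$, $1\leq i\leq k$ and $\epsilon>0$. Let $u$ be elementary
and let $\mathcal Z\subset\cH$ be finite. There exists $\rr\in\cH$ with
$\|\rr\|^2=\|u\|_1$ and $|\langle\rr,\zz\rangle|\leq\epsilon$ for all
$\zz\in\mathcal Z$, such that
\begin{gather}
  \|e_i(\ff+\rr)-e_i(\ff)-u\|_{(i)}\leq\epsilon,\label{eq:move1}\\
  \sum_{j\neq i}\|e_j(\ff+\rr)-e_j(\ff)\|_{(j)}
  \leq\tfrac14\|u\|_{(i)}.\label{eq:move2}
\end{gather}
\end{lemma}

\begin{proof}
Replacing each $U_j$ by $U_jU_i^*$, we may assume $U_i=I$. Divide $Q$
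into cubes $Q_1,\dots,Q_N$ of side $h\leq1$, with centers $y_\nu$, and
let $Q'_\nu=Q_\nu+v$. Denote by $f_\nu$ the average of $f$ on $Q_\nu$
and by $g_\nu$ that of $g$ on $Q_\nu'$. Choose unimodular numbers with
$\re(\overline{\zeta_\nu}f_\nu)=\re(\overline{\zeta'_\nu}g_\nu)=0$, and
set
\[
  \rr=\sum_\nu\rr_\nu,\qquad
  \rr_\nu=\sqrt\tau\,\big(\zeta_\nu\psi_{Q_\nu,\lambda_\nu},\
  \zeta_\nu'\psi_{Q'_\nu,\lambda_\nu}\big).
\]
Since $\sigma$ is real and $\sigma^2=1$ a.e., we have
$\|\rr\|^2=2\tau|Q|=\|u\|_1$, and the left side of \eqref{eq:move1} is
at most
\[
  16k\sqrt\tau\sum_\nu\Big(\int_{Q_\nu}|f-f_\nu|
  +\int_{Q'_\nu}|g-g_\nu|\Big).
\]
This does not depend on the $\lambda_\nu$ and tends to zero with $h$.

We choose $\lambda_1,\lambda_2,\dots$ in succession. Let
$\ff_\nu=\ff+\rr_1+\dots+\rr_{\nu-1}$ and
\[
  D_\nu(\lambda_\nu)=\sum_{j\neq i}
  \|e_j(\ff_\nu+\rr_\nu)-e_j(\ff_\nu)\|_{(j)} .
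\]
By \eqref{eq:escape}, the cross terms between $U_j\ff_\nu$ and
$U_j\rr_\nu$ tend to zero in $L^1$ as $|\lambda_\nu|\to\infty$. What is
left is $e_j(\rr_\nu)$, which we estimate by Lemma \ref{lem:key} with
$F=w_j-1$. Since $\sum_{j\neq i}\omega_{ji}=(w_i-1)/4$ and
$8k^2\gamma=1/4$, we find
\[
  \mean(D_\nu)\leq\tau h^d\Big[\frac{w_i(y_\nu)+w_i(y_\nu+v)}4
  -\frac14+C'h\Big],
\]
with $C'$ independent of $h$, $\nu$ and the earlier frequencies. As
$w_i$ is Lipschitz, for small $h$ the right side is strictly less than
$\frac\tau4\int_{Q_\nu\cup Q'_\nu}w_i$, for all $\nu$.

Fix $h$ so small that this holds together with \eqref{eq:move1}. By (M1)
there are arbitrarily large $\lambda_\nu$ with
$D_\nu(\lambda_\nu)<\frac\tau4\int_{Q_\nu\cup Q'_\nu}w_i$. By Lemma
\ref{lem:far} we may also require
$|\langle\rr_\nu,\zz\rangle|\leq\epsilon/N$ for $\zz\in\mathcal Z$.
Summing over $\nu$ completes the proof.
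\end{proof}

Iterating these corrections, we reach the goal of this section.

\begin{theorem}[Pauli partners for flat families]\label{the:abstract}
Let $U_1,\dots,U_k$ be unitary operators on $L^2$ such that $U_jU_i^*$
is flat for all $i\neq j$, and let $\|f\|=\|g\|$. Every weak
neighborhood of $(f,g)$ contains a pair $(\tilde f,\tilde g)$ such that
$|U_j\tilde f|=|U_j\tilde g|$ for all $j$ and
\begin{equation}\label{eq:dist}
  \|\tilde f-f\|^2+\|\tilde g-g\|^2
  \leq200k\sum_{j=1}^k\big\||U_jf|^2-|U_jg|^2\big\|_1 .
\end{equation}
In particular, the functions which have a Pauli partner are dense in
$L^2$.
\end{theorem}

\begin{proof}
Call a pair \emph{balanced} if its two components have the same norm. We
claim that, given a balanced $\ff$, a finite set $\mathcal Z\subset\cH$
and $\epsilon>0$, there is a balanced $\ff'$ with
\begin{equation}\label{eq:round}
\begin{gathered}
  \cE(\ff')\leq\tfrac14\cE(\ff)+\epsilon,\qquad
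  \|\ff'-\ff\|^2\leq\cE(\ff)+\epsilon,\\
  |\langle\ff'-\ff,\zz\rangle|\leq\epsilon\qquad(\zz\in\mathcal Z).
\end{gathered}
\end{equation}

Each $e_i(\ff)$ has integral zero. So $-e_i(\ff)$ can be approximated in
$L^1$ by a step function $u_i$ on a grid of cubes, with integral zero
and with values in $\tau\Z$ for some $\tau>0$. Pairing positive with
negative units, we write $u_i$ as a finite sum of elementary functions
$u_{i,l}$ with $\sum_l|u_{i,l}|=|u_i|$.

Apply Lemma \ref{lem:move} to all the $u_{i,l}$, one after the other,
each time to the pair obtained so far. We use a common tolerance
$\epsilon'$ and add the previous corrections to $\mathcal Z$. The number
of steps does not depend on $\epsilon'$. As $\epsilon'\to0$, the
resulting pair $\ff''$ therefore satisfies
\begin{gather*}
  \cE(\ff'')\leq\sum_i\|e_i(\ff)+u_i\|_{(i)}
  +\frac14\sum_i\|u_i\|_{(i)}+o(1),\\
  \|\ff''-\ff\|^2=\sum_i\|u_i\|_1+o(1),\qquad
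  \langle\ff''-\ff,\zz\rangle=o(1).
\end{gather*}
By \eqref{eq:move1}, each step changes the quantity
$\|f\|^2-\|g\|^2=\int e_i$ by at most $\epsilon'$. Hence we can balance
$\ff''$ by shortening its longer component, with a change $o(1)$ in
norm. By \eqref{eq:L1} this changes $\cE$ by $o(1)$. Taking first $u_i$
close to $-e_i(\ff)$ and then $\epsilon'$ small, we obtain
\eqref{eq:round}.

Let $\ff_0=(f,g)$. We may assume $\cE_0:=\cE(\ff_0)>0$. Iterating
\eqref{eq:round} with tolerances $\epsilon_n\leq2^{-n-2}\cE_0$, we get
balanced pairs such that
\[
  \cE(\ff_n)\leq2^{-n}\cE_0,\qquad
  \|\ff_{n+1}-\ff_n\|^2\leq2^{1-n}\cE_0 .
\]
They converge to a pair $(\tilde f,\tilde g)$ on which $\cE$ vanishes,
at distance at most $5\sqrt{\cE_0}$ from $\ff_0$. This gives
\eqref{eq:dist}, since $w_j\leq8k$. The limit lies in the given weak
neighborhood if $\mathcal Z$ contains the vectors defining it and
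$\sum\epsilon_n$ is small.

For the last statement, given $f\neq0$, choose $g$ close to $f$, of the
same norm and linearly independent of $f$. Linear independence is a
weakly open condition, so we can take $\tilde f,\tilde g$ independent.
By \eqref{eq:dist} and \eqref{eq:L1}, $\tilde f$ is close to $f$.
\end{proof}

\section{Pauli partners for the Schr\"odinger propagator}
\label{sec:prop}

We begin with two times. Following \cite{Yajima91} and
\cite[Definition 4.1]{DFN}, the Hamiltonian
$\frac12(i\nabla+\mathcal A(t,x))^2+V(t,x)$ is \emph{of Yajima type} if
its potentials are real and satisfy the conditions below.
\begin{itemize}
\item Every $\partial_x^\alpha V$ is continuous, and it is bounded when
$|\alpha|\geq2$.
\item Every $\partial_x^\alpha\mathcal A$ is $C^1$. When
$|\alpha|\geq1$, the functions $\partial_x^\alpha\mathcal A$ and
$\partial_x^\alpha\partial_t\mathcal A$ are bounded, and the derivatives
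$\partial_x^\alpha$ of the magnetic field are
$O((1+|x|)^{-1-\epsilon})$ for a fixed $\epsilon>0$.
\end{itemize}
The classical flow $\chi_{t,s}$ is \emph{vertically nonrefocusing} if
there are $c,R>0$ such that
\begin{equation}\label{eq:vnr}
  (x,\xi)=\chi_{t,s}(0,\eta),\quad|\eta|>R
  \quad\Longrightarrow\quad|x|\geq c|\xi| .
\end{equation}
For the flow of $H_0$ this is the condition $\det B_{t-s}\neq0$
\cite[Remark 3.1]{DFN}.

\begin{theorem}[Two snapshots require refocusing]\label{the:two}
If a Hamiltonian of Yajima type satisfies \eqref{eq:vnr}, then the
snapshots at times $s$ and $t$ do not determine pure states.
\end{theorem}

\begin{proof}
By \cite[Theorem 4.4]{DFN}, $\one_EU(t,s)\one_F$ is compact for all
compact sets $E,F$. Now apply Proposition \ref{pro:two}.
\end{proof}

For more times we return to $H_0+V$ and verify Definition
\ref{def:flat}. Representations of the propagator with an amplitude in
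$S^0_{0,0}$ are well known \cite{Zelditch,CGNR}. What we need in
addition is the behavior of the modulus of the amplitude.

\begin{proposition}\label{pro:flat}
If $V\in\cV$ and $\det B_{t-s}\neq0$, then $U(t,s)$ is flat.
\end{proposition}

\begin{proof}
By a time translation we take $s=0$ and $t=T$. We write the proof for
$T>0$, the other case being the same. Mollifying in $x$, we approximate
$V$ uniformly by potentials in $\cV^\infty$. By Duhamel's formula their
propagators converge in norm. The quadratic phase below does not depend
on $V$, so we may assume $V\in\cV^\infty$.

\emph{The amplitude.} By \eqref{eq:egorov}, the operator
$\Omega_z(t)=\pi(z)^*\Omega(t)\pi(z)$ solves \eqref{eq:inter} with the
potential $V(t,\cdot+x_t(z))$. This potential is a smooth function of
$z$ with values in $L^\infty([0,T]\times\rd)$. Differentiating the Dyson
series term by term, we see that $\Omega=\Omega(T)$ is smooth. By
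Proposition \ref{pro:oio}, $U(T,0)$ is a unimodular multiple of
$I_1\Omega=I_a$, with $a\in S^0_{0,0}$.

For $z=(y,\eta)$ we have $I_1\Omega_z=\pi(\chi_Tz)^*I_a\pi(z)$. The
kernel of the right side is the kernel of $I_a$, translated by
$(x_T(z),y)$ and multiplied by a unimodular factor that does not depend
on $a$. The case $a=1$ identifies this factor, and we obtain
\begin{equation}\label{eq:cov}
  I_1\Omega_z=I_{a^z},\qquad a^z=a(\cdot+x_T(z),\cdot+y).
\end{equation}

\emph{Averaging.} Let $c(z)=\exp(-i\int_0^TV(t,x_t(z))\,dt)$. We claim
that, for every $\psi\in L^2$,
\begin{equation}\label{eq:claim}
  z\longmapsto\|(\Omega_z-c(z))\psi\|\quad\text{is negligible.}
\end{equation}
Put
\[
  N_t(w)=S_t^*\big[V(t,\cdot+w)-V(t,w)\big]S_t,\qquad
  J_z(t)=\int_0^tN_\tau(x_\tau(z))\psi\,d\tau .
\]
The unitary operators
$Y(t)=\exp(i\int_0^tV(\tau,x_\tau(z))\,d\tau)\,\Omega_z(t)$ satisfy
$iY'=N_t(x_t(z))Y$. Hence
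$(Y(T)^*-I)\psi=i\int_0^TY(t)^*J_z'(t)\,dt$, and an integration by parts
gives
\[
  \|(\Omega_z-c(z))\psi\|=\|(Y(T)^*-I)\psi\|
  \leq\|J_z(T)\|+2\|V\|_\infty\int_0^T\|J_z(t)\|\,dt .
\]
The function $J_z(t)$ is bounded and Lipschitz in $(t,z)$, so the last
integral is a uniform limit of Riemann sums. It is therefore enough to
show, for fixed $t$, that the averages of $\|J_z(t)\|^2$ over cubes of
side $R$ in $\rdd$ tend to zero uniformly as $R\to\infty$.

We have $\|J_z(t)\|^2=\int_0^t\int_0^t\Gamma_{\tau,\tau'}(z)\,d\tau\,
d\tau'$, with the uniformly bounded integrand
\[
  \Gamma_{\tau,\tau'}(z)=\big\langle N_\tau(x_\tau(z))\psi,\
  N_{\tau'}(x_{\tau'}(z))\psi\big\rangle .
\]
For almost every $(\tau,\tau')$ the matrix $B_{\tau-\tau'}$ is
invertible. Then $z_w=\chi_{-\tau'}(0,B_{\tau-\tau'}^{-1}w)$ satisfies
$x_\tau(z_w)=w$ and $x_{\tau'}(z_w)=0$. For $w\in[0,\sqrt R]^d$,
replacing $z$ by $z+z_w$ changes the average of $\Gamma_{\tau,\tau'}$
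over a cube of side $R$ by $O(R^{-1/2})$.

On the other hand, the average of $V(\tau,x+w)-V(\tau,w)$, for $w$ in
any cube of side $\sqrt R$, is bounded by $C\min(1,|x|/\sqrt R)$. By
dominated convergence, the corresponding average of $N_\tau(w)\psi$
tends to zero in $L^2$, uniformly in the position of the cube. So the
average of $\Gamma_{\tau,\tau'}(z+z_w)$ over $w\in[0,\sqrt R]^d$ tends
to zero uniformly in $z$. It follows that the averages of
$\Gamma_{\tau,\tau'}$ over cubes of side $R$ tend to zero uniformly.
Dominated convergence in $(\tau,\tau')$ now proves \eqref{eq:claim}.

\emph{Conclusion.} Let $(\psi_m)$ be an orthonormal basis of $L^2$. By
\eqref{eq:claim}, the function
\[
  \Lambda(z)=\sum_m2^{-m}\|(\Omega_z-c(z))\psi_m\|
\]
is negligible. Suppose that $\Lambda(z_n)\to0$. Then
$\Omega_{z_n}-c(z_n)\to0$ strongly. By \eqref{eq:cov}, the amplitudes
$a^{z_n}-c(z_n)$ tend to zero as distributions. They are bounded in
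$S^0_{0,0}$, so they also tend to zero pointwise, and
$|a^{z_n}(0,0)|\to1$. Hence, for every $\epsilon>0$, there is
$C_\epsilon$ such that
\[
  \big||a(x_T(z),y)|-1\big|\leq\epsilon+C_\epsilon\Lambda(z),
  \qquad z=(y,\eta)\in\rdd .
\]
The linear map $z\mapsto(x_T(z),y)$ is invertible, because
$\det B_T\neq0$. By (M3), $|a|-1$ is negligible.
\end{proof}

\begin{theorem}[Nonuniqueness at nonrefocusing times]\label{the:nonuniq}
Let $V\in\cV$, and let $t_1,\dots,t_k$ be such that
$\det B_{t_j-t_i}\neq0$ for all $i\neq j$. Then the conclusions of
Theorem \ref{the:abstract} hold for $U_j=U(t_j,0)$. In particular, for a
dense set of $f\in L^2$ there exists $g$, linearly independent of $f$,
with
\[
  |U(t_j,0)f|=|U(t_j,0)g|,\qquad j=1,\dots,k .
\]
\end{theorem}

\begin{proof}
We have $U_jU_i^*=U(t_j,t_i)$, which is flat by Proposition
\ref{pro:flat}.
\end{proof}

\begin{remark}
Definition \ref{def:flat} is stable under norm limits with a fixed
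phase, and this allows singular potentials. Let $H_0=-\frac12\Delta$ and
$V=V_1(x)+V_2(x)$, where $V_1\in\cV$ and $V_2\in L^p$ is real, with
$\max(1,d/2)<p<\infty$. The Strichartz estimates \cite{Yajima87} bound
the solutions in $L^2_{\mathrm{loc}}(\R;L^{2p/(p-1)})$, uniformly for
$V_2$ in bounded subsets of $L^p$. By Duhamel's formula and H\"older's
inequality, the propagator is then norm continuous with respect to
$V_2\in L^p$. Since $C_c^\infty$ is dense in $L^p$, Theorem
\ref{the:nonuniq} holds for such $V$. For instance, no finite number of
snapshots determines the pure states of the hydrogen atom.
\end{remark}

\section{Refocusing times and proof of the main results}\label{sec:main}

We now turn to the times excluded so far. We first state the uniqueness
result and the criterion.

\begin{theorem}[Two snapshots at a refocusing time]\label{the:uniq}
Let $T>0$ be such that $B_T=0$, and let $\delta>0$, $N\in\mathbb N$.
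There exists $V\in\cV^\infty\cap C^\infty(\R\times\rd)$, vanishing for
$t\notin[0,\delta]$ and with $|\partial_x^\alpha V|\leq\delta$ for
$|\alpha|\leq N$, such that the pair $(I,U(T,0))$ determines all states.
\end{theorem}

\begin{theorem}[Criterion for the dynamical Pauli problem]
\label{the:main}
Assume that each matrix $B_t$ is either zero or invertible. For a finite
nonempty set $\mathcal T\subset\R$ the following are equivalent.
\begin{itemize}
\item[(i)] For some $V\in\cV$, the family $(U(t,0))_{t\in\mathcal T}$
determines pure states.
\item[(ii)] The flow of $H_0$ violates the vertical nonrefocusing
condition between two distinct times of $\mathcal T$.
\item[(iii)] There are $s,t\in\mathcal T$ and arbitrarily small
potentials $V\in\cV^\infty$ for which $(U(s,0),U(t,0))$ determines all
states.
\end{itemize}
\end{theorem}

\begin{example}
The assumption of Theorem \ref{the:main} always holds when $d=1$. It
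also holds in the following cases.
\begin{itemize}
\item[(a)] For $H_0=-\frac12\Delta$ we have $B_t=tI$. No finite set of
snapshots determines pure states, for any $V\in\cV$.
\item[(b)] For $H_0=\frac12(-\Delta+|x|^2)$ we have $B_t=(\sin t)I$.
Condition (ii) says that two distinct times differ by a multiple of
$\pi$.
\item[(c)] Let $d=2$, $M_1x=\beta(-x_2,x_1)$ and $M_2=\mu I$, with
$\nu^2=\beta^2+\mu>0$. Then $B_t$ is $\nu^{-1}\sin(\nu t)$ times a
rotation, and (ii) says that two distinct times differ by a multiple of
$\pi/\nu$. The Landau Hamiltonian is the case $\mu=0$.
\end{itemize}
\end{example}

The proof of Theorem \ref{the:uniq} rests on a choice of parameters. For
small $t>0$ the matrix $B_t$ is invertible, and
\begin{equation}\label{eq:G}
  G_t:=A_t^\tp(B_t^\tp)^{-1}=t^{-1}I+G_*+O(t)
\end{equation}
for a constant matrix $G_*$. By \eqref{eq:egorov}, for $b\in\rd$,
\begin{equation}\label{eq:pulse}
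  S_t^*\cos\big((B_t^\tp)^{-1}b\cdot x\big)S_t
  =\tfrac12\big(W(G_tb,b)+W(-G_tb,-b)\big).
\end{equation}
The second argument of the Weyl operators does not depend on $t$. By
\eqref{eq:comm}, the operator \eqref{eq:pulse} thus commutes with
$E_\lambda$ at all these times, provided $\lambda\cdot b\in2\pi\Z$.

\begin{lemma}\label{lem:param}
Let $p,q\in\rd$ with $q\neq0$, let $\ell\geq1$ be an integer, and let
$\epsilon>0$. There exist $\lambda\in2\pi\ell\Z^d$, $b\in\mathbb Q^d$
and a nonempty open interval $J\subset(0,\epsilon)$, on which $B_t$ is
invertible, such that for $t\in J$
\begin{equation}\label{eq:param}
\begin{gathered}
  |\sin(\lambda\cdot b/2)|>\tfrac12,\qquad|b-q|<\epsilon,\\
  |G_tb-\lambda-p|<\epsilon,\qquad|G_tb+\lambda|>1/\epsilon .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Put $p'=p-G_*q$. For large $r$, let $\lambda=rq+O(1)$ be a point of
$2\pi\ell\Z^d$ nearest to $rq$. Since
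$\lambda\cdot(\lambda+p')\sim r^2|q|^2$, there is
$t=r^{-1}+O(r^{-2})$ for which $t\,\lambda\cdot(\lambda+p')$ is an odd
multiple of $\pi$. Let $b=t(\lambda+p')$. Then
$|\sin(\lambda\cdot b/2)|=1$ and $b=q+O(r^{-1})$, and \eqref{eq:G} gives
\[
  G_tb=\lambda+p'+G_*b+O(r^{-1})=\lambda+p+O(r^{-1}).
\]
So \eqref{eq:param} holds at this $t$ when $r$ is large. With $\lambda$
fixed, the inequalities persist under small changes of $b$ and $t$. We
may therefore take $b$ rational and let $t$ vary in an interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:uniq}]
Let $(p_n,q_n)_{n\geq1}$ be a dense sequence in $\rdd$, with $q_n\neq0$.
We choose $\lambda_n,b_n,J_n$ inductively by applying Lemma
\ref{lem:param} to $(p_n,q_n)$. At step $n$ we take
$\epsilon=\min(\delta,T,1/n)$, and for $\ell$ a common denominator of
the coordinates of $b_1,\dots,b_{n-1}$. Thus
\begin{equation}\label{eq:arith}
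  \lambda_n\cdot b_m\in2\pi\Z\qquad\text{for }m<n .
\end{equation}
Take $\theta_n\in C_c^\infty(J_n)$ nonnegative, with integral one, and
put
\[
  V_n(t,x)=\theta_n(t)\cos\big((B_t^\tp)^{-1}b_n\cdot x\big),\qquad
  V=\sum_{n\geq1}\varepsilon_nV_n .
\]
Here the numbers $\varepsilon_n>0$ are so small that
$\varepsilon_{n+1}\leq\varepsilon_n/(2n)$ and
\[
  \varepsilon_n|\partial_t^l\partial_x^\alpha V_n(t,x)|
  \leq2^{-n}\delta(1+|x|)^l\qquad\text{for }l+|\alpha|\leq N+n .
\]
Then $V$ has the required regularity, support and size. Moreover
$\sum_{m>n}\varepsilon_m\leq\varepsilon_n/n$.

By \eqref{eq:inter}, the derivative of $\Omega(t)^*E_\lambda\Omega(t)$
is $\Omega(t)^*\,i[K(t),E_\lambda]\,\Omega(t)$. We integrate over
$[0,T]$ and use \eqref{eq:pulse} and \eqref{eq:comm}. This gives the
exact identity
\begin{equation}\label{eq:exact}
  \Omega(T)^*E_\lambda\Omega(T)-E_\lambda
  =\sum_m\varepsilon_m\sin\Big(\frac{\lambda\cdot b_m}2\Big)
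  \int\theta_m(t)\,\Omega(t)^*Z_m(t,\lambda)\Omega(t)\,dt,
\end{equation}
where
\[
  Z_m(t,\lambda)=W(G_tb_m-\lambda,b_m)-W(-G_tb_m-\lambda,-b_m).
\]
Take $\lambda=\lambda_n$, and write $s_n=\sin(\lambda_n\cdot b_n/2)$.
The terms with $m<n$ vanish by \eqref{eq:arith}. Those with $m>n$ have
total norm at most $2\varepsilon_n/n$. In the term $m=n$ we have
$0<t<1/n$, so that $\|\Omega(t)-I\|\leq\delta/n$. Since $|s_n|>1/2$, we
conclude that, in the operator norm,
\begin{equation}\label{eq:norm}
  \frac{\Omega(T)^*E_{\lambda_n}\Omega(T)-E_{\lambda_n}}
  {\varepsilon_ns_n}
  =\int\theta_n(t)Z_n(t,\lambda_n)\,dt+O(1/n).
\end{equation}

Let $\rho$ be a state, and let $\mu_0,\mu_T$ be its position
distributions at times $0$ and $T$. Then
$\tr(\rho E_\lambda)=\widehat{\mu_0}(\lambda)$. Since $B_T=0$, the
matrix $A_T$ is invertible, and \eqref{eq:egorov} gives
$E_\lambda=S_T^*E_{\lambda'}S_T$ with $\lambda'=(A_T^\tp)^{-1}\lambda$.
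Hence
\[
  \tr\big(\rho\,\Omega(T)^*E_\lambda\Omega(T)\big)
  =\tr\big(\rho\,U(T,0)^*E_{\lambda'}U(T,0)\big)
  =\widehat{\mu_T}(\lambda').
\]
On the other hand,
\[
  \tr(\rho Z_n(t,\lambda_n))
  =\widehat\rho(G_tb_n-\lambda_n,b_n)
  -\widehat\rho(-G_tb_n-\lambda_n,-b_n).
\]
The function $\widehat\rho$ is uniformly continuous and tends to zero at
infinity. By \eqref{eq:param}, the first term is
$\widehat\rho(p_n,q_n)+o(1)$ and the second is $o(1)$, uniformly for
$t\in J_n$. Taking the trace of \eqref{eq:norm} against $\rho$, we
arrive at the reconstruction formula
\begin{equation}\label{eq:rec}
  \widehat\rho(p_n,q_n)
  =\frac{\widehat{\mu_T}\big((A_T^\tp)^{-1}\lambda_n\big)
  -\widehat{\mu_0}(\lambda_n)}{\varepsilon_ns_n}+o(1),
  \qquad n\to\infty .
\end{equation}
Every point of $\rdd$ is the limit of a subsequence of $(p_n,q_n)$.
Therefore $\mu_0$ and $\mu_T$ determine $\widehat\rho$, and hence
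$\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
If (ii) fails, then $\det B_{t-s}\neq0$ for all distinct
$s,t\in\mathcal T$, and Theorem \ref{the:nonuniq} shows that (i) fails.
If (ii) holds, then $B_{t-s}=0$ for two times $s<t$ in $\mathcal T$.
Apply Theorem \ref{the:uniq} with $T=t-s$, and translate the potential
by $s$ in time. The snapshots at $s$ and $t$ determine the state at time
$s$, and so also the state at time $0$. This gives (iii). Finally, (iii)
clearly implies (i).
\end{proof}

\begin{remark}
For the harmonic oscillator and $T=\pi$, the potential of Theorem
\ref{the:uniq} is \eqref{eq:intro}. It vanishes for $t\leq0$, so
$U(-\pi/2,0)$ is the inverse Fourier transform, up to a constant.
Momentum, position and a third observable as in Wright's conjecture are
thus the snapshots of a single evolution, at the times $-\pi/2$, $0$ and
$\pi$. The first two do not determine the state, while the last two do.
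One snapshot is never enough, so the number two is optimal.
\end{remark}

\begin{remark}
Formula \eqref{eq:rec} divides by the small numbers $\varepsilon_n$, and
the reconstruction is not stable. This cannot be avoided: by
\cite{LOPT}, no pair of measurements determines pure states with a
uniform error bound.
\end{remark}

\end{document}
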